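\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=470pt,textheight=650pt,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}

\title{Covering maps, Lee--Yang zeros\\ and the critical temperature of the Ising model}
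\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the ferromagnetic Ising model on a graph $G$ with the model on a graph $H$ that covers $G$. For finite connected $G$, we prove that the first Lee--Yang zero of $H$ is at least as close to the origin as that of $G$, and strictly closer unless the cover is trivial. This settles the covering conjecture of Watanabe. For infinite graphs, we prove that the critical temperature is strictly monotone under covering maps, in the generality in which Martineau and Severo answered the corresponding question of Benjamini and Schramm for percolation. Both proofs use the joint exploration of two Ising models with which Liu, Panis and Slade compared the torus with $\Z^d$. At imaginary field the terms produced by the exploration have no definite sign, and an interlacing property takes the place of positivity. For the critical temperature, the exploration is run one bounded cell at a time.
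\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The phase transition of the Ising model can be located by the onset of spontaneous magnetisation, or by the approach of complex zeros of the partition function to the real axis. Our subject is the effect on both of a covering map, which unfolds cycles of a graph without changing the couplings at any one vertex. Unfolding removes some edges and adds others, so the Griffiths inequalities do not decide the outcome.

A \emph{weighted graph} $G=(V,J)$ is a countable set $V$ with couplings $J_{xy}=J_{yx}\ge0$ and $J_{xx}=0$. Its edge set $E$ consists of the pairs with $J_{xy}>0$. All graphs are locally finite. A multigraph is regarded as a weighted graph by adding the couplings of parallel edges. A simple graph at inverse temperature $\beta>0$ has $J=\beta$ on every edge.

\smallskip\noindent
\emph{Notation.} We write $G[\Lambda]$ for the subgraph induced on $\Lambda\subset V$. For a spin configuration $\sigma$ and a finite set $A$, we put $\sigma_A=\prod_{x\in A}\sigma_x$. In particular $\sigma_e=\sigma_x\sigma_y$ for an edge $e=xy$. Distances are graph distances.

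\smallskip
For finite $G$ and $h\in\mathbb C^V$, the partition function and the magnetisation are
\begin{equation}
Z_G(h)=\sum_{\sigma\in\{\pm1\}^V}\exp\Big(\sum_{e\in E}J_e\sigma_e+\sum_{x\in V}h_x\sigma_x\Big),
\qquad
m^G_x(h)=\frac{\partial_{h_x}Z_G(h)}{Z_G(h)} .
\end{equation}
A scalar argument stands for a constant field. The Lee--Yang theorem \cite{LY} says that $Z_G(h)\neq0$ when $\Re h_x>0$ for all $x$. The zeros in a constant field are therefore imaginary. We define the \emph{first zero} and the (real-valued) \emph{imaginary magnetisation} by
\begin{equation}
t_G=\min\{t>0: Z_G(it)=0\},
\qquad
\mu^G_x(t)=-i\,m^G_x(it)\quad(0\le t<t_G).
\end{equation}
Camia, Jiang and Newman \cite[Theorem~2]{CJN} proved that $t_G$ is nonincreasing in each coupling. Hence
\begin{equation}\label{eq:CJN}
t_{G'}\ge t_G\quad\text{whenever $G'$ is obtained from $G$ by deleting edges and vertices.}
\end{equation}
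For infinite $G$ we set $t_G=\inf_\Lambda t_{G[\Lambda]}$, with the infimum over finite $\Lambda$. Jiang and Newman \cite{JN} showed that $t_{\Z^d}$ is the radius of the largest disc about $h=0$ in which the free energy is analytic, and that it is positive exactly when $\beta$ is below the critical point.

For an infinite connected simple graph $G$, let $\langle\cdot\rangle^{G,+}_{\Lambda,\beta}$ be the zero-field expectation with all spins outside the finite set $\Lambda$ fixed to $+1$. The \emph{spontaneous magnetisation} and the \emph{critical point} are
\begin{equation}
m^*_G(x,\beta)=\inf_{\Lambda}\langle\sigma_x\rangle^{G,+}_{\Lambda,\beta},
\qquad
\beta_c(G)=\inf\{\beta: m^*_G(x,\beta)>0\}.
\end{equation}
The critical point does not depend on $x$, and it is positive when the degrees are bounded. For finite $G$ we put $\beta_c(G)=\infty$.

A \emph{covering map} $\pi:H\to G$ is a surjective map of multigraphs that sends the edges at each vertex $u$ bijectively to the edges at $\pi u$. The couplings on $H$ are pulled back from $G$. A cover of a connected graph is \emph{trivial} if each of its components is mapped isomorphically onto $G$.

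Watanabe \cite[Conjecture~1]{Wat} conjectured that $t_H\le t_G$ for every finite cover of a finite connected graph, with equality only for trivial covers. This is a counterpart for complex zeros of Ruozzi's inequality $Z_H\le Z_G^k$ for $k$-sheeted covers in a real field \cite{Ruo}. The cases proved in \cite{Wat} include two-sheeted covers and their towers, graphs with $t_G\ge\pi/4$, graphs of cycle rank at most four, and explicit ranges of weak and strong couplings. Already the cyclic three-sheeted covers of a general graph are left open there.

For Bernoulli percolation, Benjamini and Schramm \cite{BS} proved that taking a quotient cannot decrease $p_c$, and asked whether the inequality is strict for quasi-transitive graphs. Martineau and Severo \cite{MS} answered this, using the enhancement method of \cite{AG}. See \cite{MPR} for another proof, \cite{LXZ} for inhomogeneous percolation, and \cite{GL} for the connective constant. The percolation proofs rely on the independence of the edges.

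For the Ising model, Liu, Panis and Slade \cite{LPS} proved that the two-point function on a torus is at most the sum over a fibre of the two-point function on $\Z^d$. Developing ideas from \cite{BS,Pap}, they explore the sum of a random current on $\Z^d$ and a lifted current from the torus, and switch sources between the two graphs along the explored cluster. The same inequality for all finite covers, and its analogue for the magnetisation in a nonnegative real field, are in \cite[Theorem~D]{Wat}. These results compare the two graphs at the same temperature. We know of no earlier general strict inequality for $\beta_c$ under covering maps.

In this paper we use the exploration of \cite{LPS} to prove Watanabe's conjecture in full, and to answer the Ising version of the question of Benjamini and Schramm. The arguments are specific to Ising spins. Appendix~\ref{sec:potts} shows that the comparison can be reversed for the Potts model.

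\subsection{Main results}\label{sec:results}

The first theorem needs less than a covering map. Let $G=(V,J)$ and $H=(W,K)$ be weighted graphs. A surjection $\pi:W\to V$ has the \emph{lifting property} if
\begin{equation}\label{eq:lift}
\sum_{w\in\pi^{-1}(y)}K_{uw}\ \ge\ J_{\pi u,\,y}\qquad(u\in W,\ y\in V).
\end{equation}
Covering maps of loopless multigraphs satisfy \eqref{eq:lift} with equality.

\begin{theorem}\label{thm:zero}
Let $G$ be finite, let $H$ be finite or infinite, and let $\pi$ have the lifting property. Then
\begin{equation}
t_H\le t_G .
\end{equation}
If $G$ and $H$ are connected and $\pi$ is not injective, then $t_H<t_G$.
\end{theorem}

This contains the covering conjecture, and the proof gives a gap that does not depend on the cover.

\begin{corollary}\label{cor:conj}
Let $G$ be a finite connected loopless multigraph with positive couplings. There is a constant $c_G>0$, depending only on $G$ and its couplings, such that $t_H\le t_G-c_G$ for every nontrivial cover $H$ of $G$. For trivial covers, $t_H=t_G$.
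\end{corollary}

Since infinite covers are allowed, the first zero of a finite connected graph is at least that of its universal covering tree. Also, the convergence proved in \cite{JN} for free boundary conditions holds for the tori $\T_r=(\Z/r\Z)^d$.

\begin{corollary}\label{cor:torus}
Let $d\ge1$ and $\beta>0$. Then $t_{\Z^d}<t_{\T_{kr}}<t_{\T_r}$ for all $r\ge3$ and $k\ge2$, and $t_{\T_r}\to t_{\Z^d}$ as $r\to\infty$.
\end{corollary}

For the critical point we adopt the hypotheses of \cite{MS}. Let $G$ and $H$ be simple graphs with vertex sets $V$ and $W$, and let $\pi:W\to V$. A \emph{lift} of a subtree of $G$ is a subtree of $H$ that $\pi$ maps isomorphically onto it.
\begin{itemize}
\item[(H1)] \emph{Weak covering.} Adjacent vertices of $H$ have equal or adjacent images. For every $u\in W$, every neighbour of $\pi u$ is the image of a neighbour of $u$.
\item[(H2)] \emph{Tame fibres.} There is an integer $R\ge1$ such that every $u\in W$ is within distance $R$ of some $u'\ne u$ with $\pi u'=\pi u$.
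\item[(H3)] \emph{Disjoint lifts of trees.} If $u\neq u'$ and $\pi u=\pi u'$ belongs to a subtree of $G$, then this subtree has two vertex-disjoint lifts, one through $u$ and one through $u'$.
\end{itemize}
Every covering map satisfies (H1) and (H3).

\begin{theorem}\label{thm:strict}
Let $G$ and $H$ be infinite connected simple graphs with degrees at most $D$, and let $\pi$ satisfy \textup{(H1)--(H3)}. There is a continuous function $\eps:(0,\infty)\to(0,1]$, depending only on $D$ and $R$, such that
\begin{equation}\label{eq:strict}
m^*_H(u,\beta)\ \ge\ m^*_G(\pi u,\beta+\eps(\beta))\qquad(u\in W,\ \beta>0).
\end{equation}
In particular, if $\beta_c(H)<\infty$, then $\beta_c(H)<\beta_c(G)$.
\end{theorem}

If a group $\Gamma$ acts on $H$ by automorphisms, then $H/\Gamma$ denotes the simple graph of orbits, two distinct orbits being adjacent when an edge of $H$ joins them. The next corollary is the Ising version of \cite[Question~1]{BS}.

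\begin{corollary}\label{cor:BS}
Let a nontrivial group $\Gamma$ act by automorphisms on a connected graph $H$, freely on the vertices. Suppose that $H$ and $H/\Gamma$ are quasi-transitive and that $\beta_c(H)<\infty$. Then $\beta_c(H)<\beta_c(H/\Gamma)$.
\end{corollary}

For example, periodic films satisfy
\begin{equation}\label{eq:film}
\beta_c(\Z^3)<\beta_c\big(\Z^2\times\Z/kn\Z\big)<\beta_c\big(\Z^2\times\Z/n\Z\big)\qquad(n\ge3,\ k\ge2).
\end{equation}
The corollary also applies when $H$ is a Cayley graph with $\beta_c(H)<\infty$ and $\Gamma$ is any nontrivial normal subgroup. Thus adding a new relation to the group strictly lowers the critical temperature.

\subsection{Conjectured extensions}

Two natural statements remain unproved. The first would combine our two theorems.

\begin{conjecture}
Under the hypotheses of Theorem~\textup{\ref{thm:strict}}, $t_H<t_G$ at every $\beta>0$ for which $t_G>0$.
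\end{conjecture}

The obstacle is that the decomposition used in Section~\ref{sec:cells} does not preserve the Lee--Yang property on which Section~\ref{sec:explore} rests. The second would remove the divisibility conditions from Corollary~\ref{cor:torus} and \eqref{eq:film}. Here no covering map is available.

\begin{conjecture}
For $r,n\ge3$, the sequences $t_{\T_r}$ and $\beta_c(\Z^2\times\Z/n\Z)$ are strictly decreasing.
\end{conjecture}

We make no claim about the three strengthenings of the covering conjecture proposed in \cite[Section~12]{Wat}.

\subsection{Structure of proof}

The results of Section~\ref{sec:results} are deduced here from three propositions, which are proved in Sections~\ref{sec:LY}--\ref{sec:cells}. The first is known (see \cite[Lemma~2.13]{Wat}), and we include its short proof. The other two are new.

\begin{proposition}\label{prop:pole}
Let $G$ be finite and connected. There are numbers $\rho^G_x>0$ with $\sum_{x\in V}\rho^G_x=1$ such that $(t_G-t)\mu^G_x(t)\to\rho^G_x$ as $t\uparrow t_G$.
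\end{proposition}

\begin{proposition}\label{prop:imag}
Let $G$ be finite with edge set $E$, and let $\pi$ have the lifting property. Let $o\in W$, and let $\Lambda\subset W$ be a finite set containing every vertex within distance $|E|$ of $o$. Then
\begin{equation}\label{eq:imag}
\mu_o^{H[\Lambda]}(t)\ \ge\ \mu^G_{\pi o}(t)\qquad\big(0\le t<\min\{t_G,t_{H[\Lambda]}\}\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:real}
Under the hypotheses of Theorem~\textup{\ref{thm:strict}}, there is a continuous function $\eps:(0,\infty)\to(0,1]$, depending only on $D$ and $R$, with the following property. For every finite $\Lambda'\subset W$ there is a finite $\Lambda\subset V$ such that
\begin{equation}\label{eq:real}
\langle\sigma_o\rangle^{H,+}_{\Lambda',\beta}\ \ge\ \langle\sigma_{\pi o}\rangle^{G,+}_{\Lambda,\beta+\eps(\beta)}\qquad(o\in W,\ \beta>0).
\end{equation}
\end{proposition}

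\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $O\subset W$ contain exactly one vertex of each fibre. Let $\Lambda$ be any finite set containing all vertices within distance $|E|$ of $O$. As $t\uparrow t_G$,
\[
\sum_{x\in V}\mu^G_x(t)=-\frac{d}{dt}\log Z_G(it)\to+\infty .
\]
If $t_{H[\Lambda]}>t_G$, then $\sum_{o\in O}\mu_o^{H[\Lambda]}$ is bounded on $[0,t_G]$, which contradicts \eqref{eq:imag}. Hence $t_H\le t_{H[\Lambda]}\le t_G$.

For the strict inequality, choose $o'\in W\setminus O$ and put $O'=O\cup\{o'\}$. Enlarge $\Lambda$ so that it is connected and contains all vertices within distance $|E|$ of $O'$. Suppose that $t_{H[\Lambda]}=t_G$. We multiply \eqref{eq:imag} by $t_G-t$, let $t\uparrow t_G$, and sum over $O'$. By Proposition~\ref{prop:pole},
\[
1\ \ge\ \sum_{o\in O'}\rho_o^{H[\Lambda]}\ \ge\ \sum_{o\in O'}\rho^G_{\pi o}\ =\ 1+\rho^G_{\pi o'}\ >\ 1 .
\]
This is impossible, so $t_H\le t_{H[\Lambda]}<t_G$.
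\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
The first zero of a disjoint union is the infimum of the first zeros of its components. This settles the trivial case, and lets us assume that $H$ is connected with at least two sheets. In the preceding proof, take for $O$ the vertex set of a lift of a spanning tree of $G$, and for $o'$ a vertex outside $O$ adjacent to $O$. Take for $\Lambda$ the set of vertices within distance $|E|$ of $O'$. As $H$ varies, only finitely many weighted graphs $H[\Lambda]$ occur up to isomorphism, and each has $t_{H[\Lambda]}<t_G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
Apply Theorem~\ref{thm:zero} to the covering maps $\Z^d\to\T_{kr}\to\T_r$. The torus $\T_r$ contains a box of side $r$ as a subgraph, so \eqref{eq:CJN} gives $\limsup_r t_{\T_r}\le t_{\Z^d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The right-hand side of \eqref{eq:real} is at least $m^*_G(\pi o,\beta+\eps(\beta))$. Taking the infimum over $\Lambda'$ gives \eqref{eq:strict}. For the last assertion we may assume $0<\beta_c(G)<\infty$. By continuity of $\eps$, some $\beta<\beta_c(G)$ has $\beta+\eps(\beta)>\beta_c(G)$. Then \eqref{eq:strict} gives $\beta_c(H)\le\beta$.
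\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BS}]
We may assume that $H/\Gamma$ is infinite. Both graphs have bounded degrees. Martineau and Severo \cite{MS} show that if a nontrivial group acts freely, and both the graph and its quotient are quasi-transitive, then the quotient map satisfies (H1)--(H3). Hence Theorem~\ref{thm:strict} applies.
\end{proof}

\section{Lee--Yang weights: Proof of Proposition~\ref{prop:pole}}\label{sec:LY}

This section collects the facts about complex zeros that we need. Lemma~\ref{lem:phase} is the substitute for positivity in Section~\ref{sec:explore}.

\subsection{Lee--Yang weights and their phases}

Let $U$ be a finite set, and let $\HH^U=\{h\in\mathbb C^U:\Re h_a>0\text{ for all }a\}$. For $F:\{\pm1\}^U\to\R$, define
\begin{equation}
P_F(z)=\sum_{\omega}F(\omega)\prod_{a:\,\omega_a=-1}z_a,
\qquad
\hat F(h)=\sum_\omega F(\omega)e^{\sum_ah_a\omega_a}=e^{\sum_a h_a}P_F\big((e^{-2h_a})_{a\in U}\big).
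\end{equation}

\begin{definition}
The function $F$ is a \emph{Lee--Yang weight} if $F(+1,\dots,+1)>0$ and $P_F(z)\ne0$ whenever $|z_a|<1$ for all $a$.
\end{definition}

A Lee--Yang weight may take negative values. It remains a Lee--Yang weight when regarded as a function of additional spins, since $P_F$ is then multiplied by factors $1+z_a$.

\begin{lemma}\label{lem:closure}
Products of Lee--Yang weights are Lee--Yang weights. For distinct indices $a,b,c$, the functions
\begin{equation}\label{eq:basic}
\omega_a,\qquad p+r\,\omega_b\omega_c,\qquad p+q\,\omega_a(\omega_b+\omega_c)+r\,\omega_b\omega_c
\end{equation}
are Lee--Yang weights, provided that their coefficients are nonnegative and not all zero.
\end{lemma}

\begin{proof}
The first assertion is Asano's contraction \cite{Asa}. Suppose that $\alpha_0+\alpha_1z+\alpha_2z'+\alpha_3zz'\neq0$ for $|z|,|z'|<1$. Then $\alpha_0\ne0$, and the roots of $\alpha_0+(\alpha_1+\alpha_2)z+\alpha_3z^2$ have modulus at least $1$, so $|\alpha_3|\le|\alpha_0|$. Hence $\alpha_0+\alpha_3z\ne0$ for $|z|<1$. Performing this contraction in each pair $(z_a,z'_a)$ turns $P_F(z)P_{F'}(z')$ into $P_{FF'}(z)$.

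For the examples, put $\zeta_a=(1-z_a)/(1+z_a)$, so that $\Re\zeta_a>0$. If $F=\sum_Af_A\omega_A$, then $P_F=\prod_a(1+z_a)\sum_Af_A\prod_{a\in A}\zeta_a$. This settles $F=\omega_a$. For the other two functions,
\[
\frac{p+q\zeta_a(\zeta_b+\zeta_c)+r\zeta_b\zeta_c}{\zeta_b+\zeta_c}
=\frac{p}{\zeta_b+\zeta_c}+q\zeta_a+\frac{r}{\zeta_b^{-1}+\zeta_c^{-1}}
\]
has positive real part.
\end{proof}

In particular, $e^{\kappa\omega_b\omega_c}$, $e^{\kappa\omega_b\omega_c}-1$ and $\frac12(1+\omega_b\omega_c)$ are Lee--Yang weights for $\kappa>0$. So is the Ising weight $\exp(\sum_eJ_e\sigma_e)$ of a finite graph $G$.

Let $F$ be a Lee--Yang weight. On $(0,\infty)^U$ the function $\hat F$ is real and nonzero, and it is positive for large $h$, so it is positive throughout. Since $\HH^U$ is convex, $\hat F$ has a unique continuous argument
\[
\Theta_F:\HH^U\to\R
\]
that vanishes at real points. We call it the \emph{phase} of $F$. It is essential that the phase is a real number, and is not reduced modulo $2\pi$. We write $\Theta_G$ for the phase of the Ising weight of $G$.

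\begin{lemma}\label{lem:phase}
The following statements hold.
\begin{itemize}
\item[(i)] If $F$ is a Lee--Yang weight, then $\Re(\partial_{h_a}\hat F/\hat F)>0$ on $\HH^U$ for every $a$. Consequently $\Theta_F(h)\ge0$ if $\Im h_a\ge0$ for all $a$.
\item[(ii)] If $pF_0+qF_1$ is a Lee--Yang weight for all $p,q\ge0$ with $p+q>0$, then
\[
\Theta_{F_0+F_1}\ge\min\{\Theta_{F_0},\Theta_{F_1}\}\quad\text{on }\HH^U.
\]
\item[(iii)] If $G$ is finite and $0\le t<t_G$, then $\Theta_G(\eta\pm it)\to0$ as $\eta\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With the other variables fixed, write $P_F=A+Bz_a$. This has no zero in the open unit disc, so $A\ne0$ and $|B|\le|A|$. Therefore $\partial_{h_a}\hat F/\hat F=(A-Bz_a)/(A+Bz_a)$ has positive real part. That real part is the derivative of $\Theta_F$ with respect to $\Im h_a$.

(ii) By hypothesis, $\xi=\hat F_1/\hat F_0$ takes no value in $(-\infty,0]$. The principal arguments $\Arg\xi$ and $\Arg(1+\xi)$ are thus continuous on $\HH^U$, and they vanish at real points. By uniqueness they equal $\Theta_{F_1}-\Theta_{F_0}$ and $\Theta_{F_0+F_1}-\Theta_{F_0}$ respectively. Finally, $\Arg(1+\xi)$ lies between $0$ and $\Arg\xi$.

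(iii) As a function of a constant field, $Z_G$ has no zero in the closed half-strip $\{\Re h\ge0,\ |\Im h|\le t\}$, so the phase extends continuously to it. On the segment $[-it,it]$ the function $Z_G$ is real and nonzero. The phase there is constant and equal to its value $0$ at the origin.
\end{proof}

Part (ii) is a form of the fact that the roots of a sum of two polynomials with a common interlacing lie between the corresponding roots of the summands. Applying this fact repeatedly along a tree of choices is the idea of the interlacing families of Marcus, Spielman and Srivastava \cite{MSS}.

\subsection{Proof of Proposition~\ref{prop:pole}}

For $x\in V$, write $Z_G=Z^+_xe^{h_x}+Z_x^-e^{-h_x}$, where $Z_x^\pm$ is the partition function of $G[V\setminus\{x\}]$ with fields $h_y\pm J_{xy}$. We claim that for connected $G$, and when $\Re h_y\ge0$ for all $y$,
\begin{equation}\label{eq:boundaryLY}
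Z_x^+\ne0\ \text{ for all $x$},\qquad\text{and}\qquad Z_G\ne0\ \text{ if $\Re h_x>0$ for some $x$}.
\end{equation}
We use induction on $|V|$, the case of one vertex being clear. Each component of $G[V\setminus\{x\}]$ contains a neighbour $y$ of $x$, and $\Re(h_y+J_{xy})>0$ there. So $Z^+_x\neq0$ by induction. The proof of Lemma~\ref{lem:phase}(i) and continuity give $|Z_x^-|\le|Z_x^+|$, and the second claim follows.

At the constant field $it_G$ we have $Z_G=0$, so $\partial_{h_x}Z_G=2Z_x^+e^{h_x}\ne0$ by \eqref{eq:boundaryLY}. As a function of a constant field, $m_x^G$ therefore has a pole at $it_G$ whose order is the multiplicity of the zero of $Z_G$. By Lemma~\ref{lem:phase}(i), $\Re m^G_x>0$ in the right half-plane. This forces the pole to be simple, with a real residue $\rho_x^G>0$. The zero of $Z_G$ is then simple, so $\sum_xm^G_x=Z_G'/Z_G$ has residue $1$. Setting $h=it$ completes the proof.\qed

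\section{Exploration and interlacing: Proof of Proposition~\ref{prop:imag}}\label{sec:explore}

We first write one step of the exploration of \cite{LPS} as an identity between functions of spins. We then show that each step is a sum to which Lemma~\ref{lem:phase}(ii) applies.

\subsection{The switching identity}

From now on $s$ denotes the spins on $H$ and $\sigma$ the spins on $G$. For $u\in W$ and finite $S\subset W$, let
\[
\delta_u=\one\{s_u=\sigma_{\pi u}\}=\tfrac12(1+s_u\sigma_{\pi u}),\qquad \delta_S=\prod_{u\in S}\delta_u .
\]
Then
\begin{equation}\label{eq:delta}
2s_u\delta_u=s_u+\sigma_{\pi u},
\qquad\quad
\delta_u\delta_{u'}=\tfrac12(1+s_us_{u'})\,\delta_u\quad\text{if }\pi u=\pi u'.
\end{equation}
For $\kappa>0$ and $u,w\in W$ with $\pi u\ne\pi w$, define
\[
\psi^\kappa_{uw}=e^{\kappa s_u(s_w+\sigma_{\pi w})}-1 .
\]

\begin{lemma}[Switching identity]\label{lem:switch}
We have
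\begin{equation}\label{eq:switch}
\delta_u\,e^{\kappa(s_us_w+\sigma_{\pi u}\sigma_{\pi w})}=\delta_u\,(1+\psi^\kappa_{uw}),
\qquad
\psi^\kappa_{uw}=(e^{2\kappa s_us_w}-1)\,\delta_w .
\end{equation}
Moreover, $p+q\psi^\kappa_{uw}$ is a Lee--Yang weight for all $p,q\ge0$ with $p+q>0$.
\end{lemma}

\begin{proof}
The first identity holds because $\sigma_{\pi u}=s_u$ when $\delta_u=1$. The second holds because $s_w+\sigma_{\pi w}=2s_w\delta_w$. Finally,
\[
\psi^\kappa_{uw}=\tfrac12(\cosh2\kappa-1)(1+s_w\sigma_{\pi w})+\tfrac12\sinh(2\kappa)\,s_u(s_w+\sigma_{\pi w}),
\]
so $p+q\psi^\kappa_{uw}$ has the third form in \eqref{eq:basic}.
\end{proof}

To see the connection with \cite[Section~3]{LPS}, expand the exponential in \eqref{eq:switch} in terms of a current on the edge $uw$ and a current on its image. The term $1$ is the case in which both currents vanish, and $\psi$ is the case in which their sum is positive. In the second case $w$ joins the explored cluster. The factors $\delta$ identify the two spin configurations on this cluster, which is what allows a source to pass from one graph to the other.

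\subsection{The phase along the exploration}

Let $o$ and $\Lambda$ be as in Proposition~\ref{prop:imag}, and put $\Lambda_x=\Lambda\cap\pi^{-1}(x)$. We consider functions of $(s,\sigma)\in\{\pm1\}^\Lambda\times\{\pm1\}^V$. For $E'\subset E$, let
\[
B_{E'}=\prod_{xy\in E'}\exp\Big(J_{xy}\sigma_x\sigma_y+\sum_{u\in\Lambda_x,\,w\in\Lambda_y}K_{uw}s_us_w\Big).
\]
A \emph{state} is a triple $(E',S,g)$ in which $E'\subset E$, every vertex of $S\subset\Lambda$ is within distance $|E\setminus E'|$ of $o$, and $g$ is a Lee--Yang weight depending only on $s$. One should think of $E'$ as the unexplored edges and $S$ as the explored cluster. The \emph{weight} of the state is
\begin{equation}
F=g\,\delta_S\,B_{E'} ,
\end{equation}
which is a Lee--Yang weight by Lemma~\ref{lem:closure}. For $\eta>0$, let $h^\eta$ be the field equal to $\eta+it$ on $\Lambda$ and to $\eta-it$ on $V$.

\begin{lemma}\label{lem:state}
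If $0\le t<t_G$, then the weight $F$ of every state satisfies $\liminf_{\eta\downarrow0}\Theta_F(h^\eta)\ge0$.
\end{lemma}

\begin{proof}
We use induction on $|E'|$.

\smallskip\noindent
\emph{Case 1: no edge of $E'$ meets $\pi S$.} This includes $E'=\varnothing$. Choose $S_0\subset S$ with exactly one vertex over each point of $\pi S$. By \eqref{eq:delta}, $\delta_S$ is the product of $\delta_{S_0}$ and of factors $\frac12(1+s_us_{u'})$. Hence
\[
F=g_1(s)\,\delta_{S_0}\prod_{e\in E'}e^{J_e\sigma_e}
\]
for a Lee--Yang weight $g_1$. Let $G'$ be the subgraph of $G$ with vertex set $V\setminus\pi S$ and edge set $E'$. Summing over $\sigma$ gives
\[
\hat F(h)=\hat g_1(h')\,Z_{G'}(h|_{V\setminus\pi S}),
\qquad
h'_u=\begin{cases}h_u+h_{\pi u}&(u\in S_0)\\ h_u&(u\in\Lambda\setminus S_0),\end{cases}
\]
where $Z_{G'}=1$ if $G'$ has no vertex. The map $h\mapsto h'$ preserves positivity of the real parts and sends real points to real points. So the phases of the two factors add up to $\Theta_F$.

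At $h=h^\eta$, each $\Im h'_u$ is $0$ or $t$, so the first phase is nonnegative by Lemma~\ref{lem:phase}(i). The second phase tends to $0$ by Lemma~\ref{lem:phase}(iii), because $t<t_G\le t_{G'}$ by \eqref{eq:CJN}.

\smallskip\noindent
\emph{Case 2: there are $u\in S$ and $e=xy\in E'$ with $x=\pi u$.} The distance from $o$ to $u$ is less than $|E|$, so all neighbours of $u$ lie in $\Lambda$. By \eqref{eq:lift}, there are distinct $w_1,\dots,w_k\in\Lambda_y$ and numbers $0<\kappa_j\le K_{uw_j}$ with $\sum_j\kappa_j=J_{xy}$. Put $\psi_j=\psi^{\kappa_j}_{uw_j}$. By \eqref{eq:switch},
\[
F=g'\,\delta_S\,B_{E'\setminus\{e\}}\prod_{j=1}^k(1+\psi_j).
\]
Here $g'$ is $g$ times the Boltzmann factors of the couplings between $\Lambda_x$ and $\Lambda_y$ that remain after the $\kappa_j$ have been subtracted. These couplings are nonnegative, so $g'$ is a Lee--Yang weight.

By Lemmas~\ref{lem:closure} and \ref{lem:switch}, we still have a Lee--Yang weight if each factor $1+\psi_j$ is replaced by $p_j+q_j\psi_j$, with $p_j,q_j\ge0$ not both zero. We may therefore expand the factors one at a time, applying Lemma~\ref{lem:phase}(ii) at each expansion. This gives
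\[
\Theta_F\ \ge\ \min_{I\subset\{1,\dots,k\}}\Theta_{F_I},
\qquad
F_I=g'\,\delta_S\,B_{E'\setminus\{e\}}\prod_{j\in I}\psi_j .
\]
By the second identity in \eqref{eq:switch}, $F_I$ is the weight of the state
\[
\Big(E'\setminus\{e\},\ \ S\cup\{w_j:j\in I\},\ \ g'\prod_{j\in I}(e^{2\kappa_js_us_{w_j}}-1)\Big).
\]
The induction hypothesis applies to each of these finitely many states.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:imag}}

Consider the state $(E,\{o\},g)$, where $g$ is $2s_o$ times the Boltzmann factors of those edges of $H[\Lambda]$ that do not lie over an edge of $G$. By \eqref{eq:delta}, its weight $F$ is $s_o+\sigma_{\pi o}$ times the Ising weights of $H[\Lambda]$ and $G$. Thus
\[
\hat F=Z_{H[\Lambda]}\,Z_G\,\big(m_o^{H[\Lambda]}+m^G_{\pi o}\big).
\]
The last factor has positive real part by Lemma~\ref{lem:phase}(i), so its continuous argument is its principal argument. Hence
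\[
\Theta_F(h^\eta)=\Theta_{H[\Lambda]}(\eta+it)+\Theta_G(\eta-it)
+\Arg\big(m_o^{H[\Lambda]}(\eta+it)+m^G_{\pi o}(\eta-it)\big).
\]
Let $0\le t<\min\{t_G,t_{H[\Lambda]}\}$ and let $\eta\downarrow0$. The first two terms tend to $0$ by Lemma~\ref{lem:phase}(iii). Since the magnetisation is odd in the field, the expression inside $\Arg$ tends to $i\big(\mu_o^{H[\Lambda]}(t)-\mu^G_{\pi o}(t)\big)$. If \eqref{eq:imag} failed, then $\Theta_F(h^\eta)$ would tend to $-\pi/2$, contrary to Lemma~\ref{lem:state}.\qed

\section{Exploration by cells: Proof of Proposition~\ref{prop:real}}\label{sec:cells}

We now work under the hypotheses of Theorem~\ref{thm:strict}. The coupling on $G$ exceeds the coupling on $H$ by $\eps$, so \eqref{eq:switch} cannot be applied directly. We divide $G$ into bounded cells, and remove the excess from a cell when the exploration first enters it. The resulting error is paid for by one branch of the exploration, in which every edge leaving the cell has two lifts available.

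The gain from a second lift is the mechanism of \cite{MS}, and a comparison by cells is used for percolation in \cite{MPR}. In place of stochastic domination we use a cone of functions of two spin configurations, in the spirit of Ginibre \cite{Gin}.

\subsection{Cells}

\begin{lemma}\label{lem:cells}
There is a partition of $V$ into connected sets, called \emph{cells}, each with at most $D^{2R+1}$ vertices, with the following property. For every cell $Q$ and every $u\in\pi^{-1}Q$, there is a connected set $U_1\subset\pi^{-1}Q$ that contains $u$, contains at least two preimages of every vertex of $Q$, and has at most $3R+1+2|Q|$ vertices.
\end{lemma}

\begin{proof}
Choose and enumerate a maximal set of \emph{centres} at mutual distances greater than $2R$. Assign each vertex to the nearest centre, taking the earliest in case of a tie. The cell $Q$ with centre $x$ contains the ball of radius $R$ about $x$, and by maximality it is contained in the ball of radius $2R$. A geodesic from a vertex of $Q$ to $x$ stays in $Q$, because a centre preferred to $x$ by a point of the geodesic would also be preferred by its starting point.

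By (H1), lift a geodesic from $\pi u$ to $x$ to a path from $u$ to some $w\in\pi^{-1}(x)$. By (H2), a path of length at most $R$ joins $w$ to another vertex $w'\in\pi^{-1}(x)$. Its image lies within distance $R$ of $x$, hence in $Q$. By (H3), a spanning tree of $G[Q]$ has disjoint lifts through $w$ and $w'$. Let $U_1$ consist of the vertices of the two paths and the two lifts.
\end{proof}

\subsection{A cone of observables}

Let $\Kc$ be the set of functions of $(s,\sigma)$ that can be written as polynomials with nonnegative coefficients in the variables $s_u$ and $\delta_u$, $u\in W$. It is closed under sums and products, and it contains $e^{\kappa s_us_w}$ and $\psi^\kappa_{uw}$ for $\kappa>0$. By \eqref{eq:delta}, every element of $\Kc$ is a nonnegative combination of functions
\begin{equation}\label{eq:monomial}
s_A\delta_S\qquad(A,S\subset W\text{ finite},\ \pi\text{ injective on }S).
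\end{equation}
We write $X\succeq Y$ if $X-Y\in\Kc$. Such inequalities between elements of $\Kc$ can be multiplied.

Given a finite set $\Lambda'\subset W$, let $\Lambda$ be a finite union of cells that contains $\pi\Lambda'$. Let $E_\Lambda$ be the set of edges of $G$ that meet $\Lambda$. A configuration $(s,\sigma)$ is \emph{admissible} if $s=+1$ outside $\Lambda'$ and $\sigma=-1$ outside $\Lambda$.

A \emph{stage} is a pair $(\Qc,E')$. Here $\Qc$ is a set of cells of $\Lambda$, which we call \emph{fresh}, and the other cells of $\Lambda$ are \emph{used}. The set $E'\subset E_\Lambda$ is required to contain all edges of $G[Q]$ for every fresh cell $Q$. Fix $\beta>0$ and $\eps\in(0,1]$. For $e\in E'$, let
\[
J_e=\begin{cases}\beta&\text{if $e$ meets a used cell,}\\ \beta+\eps&\text{otherwise.}\end{cases}
\]
An edge $uw$ of $H$ is \emph{present} if $\pi u\,\pi w\in E'$, or if $\pi u=\pi w$ lies in a fresh cell. Define
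\begin{equation}\label{eq:bracket}
[P]_{\Qc,E'}=\sum_{(s,\sigma)\text{ admissible}}P(s,\sigma)\prod_{f\text{ present}}e^{\beta(s_f-1)}\prod_{e\in E'}e^{J_e\sigma_e}.
\end{equation}
Edges $f$ that do not meet $\Lambda'$ contribute a factor $1$, so the products are finite.

\begin{lemma}\label{lem:cone}
There is a continuous function $\eps:(0,\infty)\to(0,1]$, depending only on $D$ and $R$, such that with $\eps=\eps(\beta)$ we have $[P]_{\Qc,E'}\ge0$ for every stage and every $P\in\Kc$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Take the stage at which all cells of $\Lambda$ are fresh and $E'=E_\Lambda$. By (H1), every edge of $H$ that meets $\Lambda'$ is present. Up to a positive factor, \eqref{eq:bracket} is then the expectation for two independent Ising models. One is on $\Lambda'$ with plus boundary condition at $\beta$, and the other is on $\Lambda$ with minus boundary condition at $\beta+\eps$. Apply Lemma~\ref{lem:cone} to $P=2s_o\delta_o=s_o+\sigma_{\pi o}$, and flip the spins $\sigma$.
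\end{proof}

\subsection{Proof of Lemma~\ref{lem:cone}}

We use induction on $|\Qc|+|E'|$. It suffices to treat $P=s_A\delta_S$ as in \eqref{eq:monomial}. We may assume that $\pi S\subset\Lambda$, since otherwise $\delta_S$ vanishes on admissible configurations. Below, $c$ and $C$ are positive constants that depend only on $D$, $R$ and $\beta$, continuously in $\beta$. Their values may change from line to line.

\smallskip\noindent
\emph{Case 1: $\pi S$ meets no fresh cell and no edge of $E'$.} This includes the base of the induction. The spins $\sigma_x$ with $x\in\pi S$ occur only in $\delta_S$, so the sum over $\sigma$ in \eqref{eq:bracket} is a positive number that does not depend on $s$. The remaining sum over $s$ is nonnegative by the first Griffiths inequality.

\smallskip\noindent
\emph{Case 2: $\pi S$ meets no fresh cell, but some $u\in S$ has $\pi u\in e$ with $e\in E'$.} Then $e$ meets a used cell, so $J_e=\beta$ and $(\Qc,E'\setminus\{e\})$ is a stage. Let $uw$ be a lift of $e$. By \eqref{eq:switch},
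\[
[P]_{\Qc,E'}=\big[P\,(1+\psi^\beta_{uw})\,g\big]_{\Qc,E'\setminus\{e\}},
\]
where $g\in\Kc$ is $e^{-\beta}$ times the factors of the other lifts of $e$ that meet $\Lambda'$. The right-hand side is nonnegative by induction.

\smallskip\noindent
\emph{Case 3: some $u\in S$ lies over a fresh cell $Q$.} This case occupies the rest of the proof. Let $E_Q$ be the set of edges of $E'$ that meet $Q$. It consists of all the edges $e_1,\dots,e_n$ of $G[Q]$, and of a possibly empty set $E_\partial$ of edges with exactly one endpoint in $Q$.

We first choose a bounded part of $H$. Since $G[Q]$ is connected, we may number its edges so that $e_j$ meets $\{\pi u\}\cup e_1\cup\dots\cup e_{j-1}$. By (H1), we can then choose lifts $f_j=u_jw_j$ of $e_j$ with $u_j\in\{u,w_1,\dots,w_{j-1}\}$. Put
\[
U_0=\{u,w_1,\dots,w_n\},\qquad U=U_0\cup U_1,
\]
with $U_1$ from Lemma~\ref{lem:cells}. Then $\pi U_0=Q$ and $U$ is connected. For each $e=yz\in E_\partial$ with $y\in Q$, choose distinct preimages $a_e\in U_0$ and $a'_e\in U$ of $y$. Choose neighbours $b_e$ of $a_e$ and $b'_e$ of $a'_e$, both over $z$. They are allowed to coincide. Let $N$ be the set of all the vertices $b_e,b'_e$, and let $\Fc$ consist of the edges of $H[U]$ together with all the edges $a_eb_e$ and $a'_eb'_e$. Finally, put
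\[
S_Q=S\cap\pi^{-1}Q,\qquad U^+=U\cup N\cup S_Q .
\]
Since $|S_Q|\le|Q|$, the sizes of $U^+$, $\Fc$ and $E_Q$ are bounded in terms of $D$ and $R$.

Let $\Qc'=\Qc\setminus\{Q\}$. The edges of $\Fc$ are present at the stage $(\Qc,E')$ and not at the stage $(\Qc',E'\setminus E_Q)$. The couplings on $E'\setminus E_Q$ are the same at both stages. Let $g\in\Kc$ be the product of $e^{-\beta|\Fc|}s_A\delta_{S\setminus S_Q}$ and of the factors $e^{\beta(s_f-1)}$, taken over those edges $f\notin\Fc$ that meet $\Lambda'$ and are present at the first stage but not at the second. Define
\[
\Lc(Y)=[gY]_{\Qc',E'\setminus E_Q},
\qquad
X_J=\delta_{S_Q}\exp\Big(\beta\sum_{f\in\Fc}s_f+\sum_{e\in E_Q}J_e\sigma_e\Big),
\]
and let $X$ be $X_J$ with every $J_e$ replaced by $\beta$. Then
\begin{equation}\label{eq:split}
[P]_{\Qc,E'}=\Lc(X_J)=\Lc(X)+\Lc(X_J-X).
\end{equation}
Write $\overline Y$ for the uniform average of $Y$ over the spins $(\sigma_x)_{x\in Q}$. These spins occur in $\Lc(Y)$ only through $Y$. Together with the induction hypothesis, this gives
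\begin{equation}\label{eq:L}
\Lc(Y)=\Lc(\overline Y)\ \text{ for all $Y$},\qquad \Lc(Y)\ge0\ \text{ for }Y\in\Kc .
\end{equation}
We will compare both terms in \eqref{eq:split} with
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{\substack{A'\subset U^+\\ |A'|\text{ even}}}\ \sum_{T\subset N}\Lc(s_{A'}\delta_T),
\end{equation}
in which every term is nonnegative.

\smallskip\noindent
\emph{Step 1: exploration of the cell.} Put $\psi_j=\psi^\beta_{u_jw_j}$ and
\[
B_j=\exp\Big(\beta\sum_{f\in\Fc\setminus\{f_1,\dots,f_j\}}s_f+\beta\sum_{e\in E_Q\setminus\{e_1,\dots,e_j\}}\sigma_e\Big),
\]
so that $X=\delta_{S_Q}B_0$. The function $\delta_{S_Q}\psi_1\cdots\psi_{j-1}$ contains the factor $\delta_{u_j}$. In its presence, \eqref{eq:switch} allows us to replace $B_{j-1}$ by $(1+\psi_j)B_j$. Doing so for $j=1,\dots,n$ gives
\[
X=\sum_{j=1}^nX_j+X^*,\qquad
X_j=\delta_{S_Q}\psi_1\cdots\psi_{j-1}B_j,\qquad
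X^*=\delta_{S_Q}\psi_1\cdots\psi_nB_n .
\]
Consider the stage $(\Qc',E'\setminus\{e_1,\dots,e_j\})$. The cell $Q$ is now used, so the remaining edges of $E_Q$ have coupling $\beta$. Their Boltzmann factors, and those of all their lifts that meet $\Lambda'$, appear in $gX_j$. The other factors of $gX_j$ belong to $\Kc$. Hence $\Lc(X_j)$ is the bracket of an element of $\Kc$ at this stage, and it is nonnegative by induction. Therefore
\begin{equation}\label{eq:step1}
\Lc(X)\ge\Lc(X^*).
\end{equation}

\smallskip\noindent
\emph{Step 2: the gain.} For a finite nonempty set $U'\subset W$, let $\one_{U'}$ be the indicator that $s$ is constant on $U'$. Thus
\begin{equation}\label{eq:indicator}
\one_{U'}=2^{1-|U'|}\sum_{A'\subset U',\ |A'|\text{ even}}s_{A'}\ \in\Kc .
\end{equation}
By \eqref{eq:switch}, $X^*=\Delta\,I\,B$, where $\Delta=\delta_{S_Q\cup U_0}$ and
\[
B=\prod_{e\in E_\partial}\exp\big(\beta\sigma_e+\beta s_{a_e}s_{b_e}+\beta s_{a'_e}s_{b'_e}\big).
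\]
The function $I$ is a product with one factor for each edge $f$ of $H[U]$, equal to $e^{2\beta s_f}-1$ or to $e^{\beta s_f}$. Each of these factors is $\succeq c\cdot\frac12(1+s_f)$. Since $U$ is connected, $I\succeq c\,\one_U$. Also $\Delta B\in\Kc$, by \eqref{eq:switch} applied to the edges $a_eb_e$, since $a_e\in U_0$. Hence
\[
X^*\succeq c\,\Delta\,\one_U B .
\]

Where $\Delta\one_U\ne0$, the spins $\sigma$ on $Q$ and the spins $s$ on $U\cup S_Q$ all equal $s_u$. We can therefore share the coupling of each $e\in E_\partial$ equally between its two lifts. On this set, the factor of $B$ indexed by $e$ equals
\[
\big(1+\psi^{\beta/2}_{ub_e}\big)\,e^{\frac\beta2s_us_{b_e}}\ \big(1+\psi^{\beta/2}_{ub'_e}\big)\,e^{\frac\beta2s_us_{b'_e}} .
\]
The two exponentials are left over because there are two lifts. This is the only place where the second lift is needed. For each $b\in N$,
\[
1+\psi^{\beta/2}_{ub}\succeq c\,(1+\delta_b),
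\qquad
e^{\frac\beta2s_us_b}\succeq c\cdot\tfrac12(1+s_us_b).
\]
We multiply these inequalities, and discard repeated factors $1+\delta_b$ using $1+\delta_b\succeq1$. The result is
\[
X^*\succeq c\,\Delta\,\one_{U^+}\prod_{b\in N}(1+\delta_b).
\]
The average of $\Delta\one_{U^+}$ over the spins $\sigma$ in $Q$ is $2^{-|Q|}\one_{U^+}$, and the $\delta_b$ do not involve these spins. By \eqref{eq:L}, \eqref{eq:step1} and \eqref{eq:indicator},
\begin{equation}\label{eq:gain}
\Lc(X)\ \ge\ c\,\Sigma .
\end{equation}

\smallskip\noindent
\emph{Step 3: the loss.} The function $Y=\overline{X_J-X}$ depends only on the spins $s$ in $U^+$ and the spins $\sigma$ in $\pi N$. It is invariant under the flip of all these spins, and $|Y|\le C\eps$. Its Fourier expansion is therefore a combination of monomials $s_{A'}\sigma_{A''}$, with $A'\subset U^+$, $A''\subset\pi N$ and $|A'|+|A''|$ even. The coefficients have modulus at most $C\eps$.

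For each $z\in\pi N$, fix one $b\in N$ over $z$ and substitute $\sigma_z=s_b(2\delta_b-1)$. This preserves the parity of the number of spin factors. It expresses $Y$ as a combination of the functions $s_{A'}\delta_T$ in \eqref{eq:Sigma}, again with coefficients of modulus at most $C\eps$. By \eqref{eq:L},
\begin{equation}\label{eq:loss}
|\Lc(X_J-X)|=|\Lc(Y)|\le C\eps\,\Sigma .
\end{equation}

By \eqref{eq:split}, \eqref{eq:gain} and \eqref{eq:loss}, we have $[P]_{\Qc,E'}\ge(c-C\eps)\Sigma$. The constants do not depend on $\eps$, on $\Lambda$ and $\Lambda'$, on the stage, or on $P$. The choice $\eps(\beta)=\min\{1,c/C\}$ completes the induction.\qed

\appendix

\section{The Potts model}\label{sec:potts}

For the $q$-state Potts model, passing to a cover can turn an infinite susceptibility into a finite one. Let $G$ be the standard Cayley graph of the free product $(\Z/3\Z)*(\Z/3\Z)$, which is a tree of triangles with two triangles at each vertex. It is covered by the $4$-regular tree $H$, and the covering map satisfies (H1)--(H3).

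Give each edge with equal spins the weight $e^\beta$, use free boundary conditions, and put $a=(e^\beta-1)/(e^\beta+q-1)$. The two-point function $(q\,\mathbb P(\sigma_x=\sigma_y)-1)/(q-1)$ factorises at cut vertices. At distance $n$ it equals $a^n$ on $H$ and $\alpha^n$ on $G$, where
\[
\alpha=\frac{a+a^2+(q-2)a^3}{1+(q-1)a^3}
\]
is its value on a single triangle. The spheres of radius $n\ge1$ have $4\cdot3^{n-1}$ vertices in $H$ and $4\cdot2^{n-1}$ vertices in $G$. So the susceptibility is finite on $H$ exactly when $a<1/3$, and on $G$ exactly when $\alpha<1/2$.

At $a=1/3$ we have $\alpha=(q+10)/(q+26)$, which exceeds $1/2$ when $q\ge7$. For such $q$ and for $a$ slightly below $1/3$, the susceptibility is finite on the cover and infinite on the base.

\end{document}
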